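\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\title{A short proof of polynomial mixing for the critical Ising model on sparse Erd\H{o}s--R\'enyi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prodromidis and Sly proved that the Glauber dynamics for the critical Ising model on $G(n,d/n)$, $d>1$, mixes in polynomial time with high probability. We give a short, self-contained proof, which bounds the spectral gap for all external fields at once. Stochastic localization along the edges reduces the problem to integrating the top eigenvalue of a matrix that counts self-avoiding walks. The bubble inequality bounds this eigenvalue in terms of its own logarithmic derivative, except in a thin window below the critical point, where an estimate in expectation is enough. The graph is not partitioned, and its non-backtracking spectrum is not used.
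\end{abstract}

\section{Introduction}

The Glauber dynamics for the Ising model resamples one spin at a time, and its speed of convergence reflects the phase transition of the model. One expects it to be fast above the critical temperature, very slow below it, and polynomial at the critical point. The last case is usually the hardest, because correlations are no longer uniformly summable. We recall where it is understood.

\medskip
\textbf{Complete Graph and Trees}: The critical chain on the complete graph needs order $n^{3/2}$ single-site updates \cite{LLP}. On regular trees its relaxation time is polynomial in the height \cite{DLP}.

\medskip
\textbf{Lattices}: Lubetzky and Sly \cite{LS} proved polynomial mixing at criticality on $\mathbb{Z}^2$. The methods of Bauerschmidt and Dagallier \cite{BD} and of Chen and Eldan \cite{CE} bound the relaxation time by the exponential of the susceptibility integrated over the inverse temperature. This gives polynomial mixing in dimensions five and higher.

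\medskip
\textbf{Bounded Degree Graphs}: The same methods give polynomial mixing at the tree uniqueness threshold \cite{BBD,CCYZ}, and the underlying correlation bounds were recently sharpened in \cite{Bencs,Pei}. Here the threshold is set by the maximum degree, which is unbounded in $G(n,d/n)$.

\medskip
\textbf{Sparse Random Graphs}: The critical point of $G(n,d/n)$ is given by $d\tanh(\beta_c)=1$. Mossel and Sly \cite{MS13} proved rapid mixing for $\beta<\beta_c$. At $\beta_c$, Prodromidis and Sly proved a polynomial upper bound \cite{PS} and later a lower bound of order $\sqrt n$ in continuous time \cite{PS2}.

\medskip
This paper gives a simpler proof of the upper bound, which is Theorem 1.1 of \cite{PS}. The uniformity in $\beta$ and in the field comes at no extra cost. We do not try to optimize the exponent.

\begin{thm}\label{main}
Let $d>1$ and $d\tanh(\beta_c)=1$. There is a constant $A=A(d)$ such that the following holds for $G(n,d/n)$ with probability tending to $1$. For every $\beta\in[0,\beta_c]$ and every external field, the Glauber dynamics for the Ising model has spectral gap at least $n^{-A}$. In zero field, $\tmix\le n^A$.
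\end{thm}

The difficulty is that some vertices have unusually large neighborhoods. The proof in \cite{PS}, the only earlier one we know, removes these vertices, treats them with a relaxation bound for near-trees, and joins the two parts by comparing five Markov chains. It bounds the susceptibility at each remaining vertex using the inequality of Ding, Song and Sun \cite{DSS}, the non-backtracking spectral theory of \cite{BLM}, and moment computations for tuples of intersecting walks. None of these steps is needed here. We keep all the vertices, and replace the largest susceptibility by an eigenvalue, on which a large neighborhood has only an additive effect.

Throughout, a \emph{path} is a self-avoiding walk. Its length $|\eta|$ is its number of edges, which may be zero. Let $P_\ell(u,v)$ be the number of paths of length $\ell$ from $u$ to $v$, and let $D$ be the diagonal matrix of degrees. For $t\ge0$ set
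\[
\Sigma_t=\sum_{\ell\ge0}t^\ell P_\ell,\qquad M_t=D^{1/2}\Sigma_tD^{1/2},\qquad \lambda(t)=\|M_t\|,
\]
where $\|\cdot\|$ is the operator norm. The \emph{bubble} at a vertex $w$ is
\[
b_t(w)=\sum_z\deg(z)\,\Sigma_t(w,z)^2 .
\]
Theorem \ref{main} splits into a criterion for a fixed graph and its verification for $G(n,d/n)$.

\begin{thm}\label{determ}
Let $G$ be a graph on $n$ vertices, and let $0\le t_0\le\theta<1$ and $K\ge1$. Suppose that:
\begin{enumerate}
\item Every path $\eta$ in $G$ satisfies $\displaystyle\sum_{w\in\eta}b_{t_0}(w)\le K(|\eta|+\log n)$.
\item $\displaystyle\int_{t_0}^{\theta}\lambda(t)\,dt\le K\log n$.
\end{enumerate}
Then there is $A=A(K,\theta)$ such that the Glauber dynamics has spectral gap at least $n^{-A}$, for every $\beta\ge0$ with $\tanh\beta\le\theta$ and every external field.
\end{thm}

\begin{prop}\label{random}
Let $d>1$ and $\theta=1/d$. There is $K=K(d)$ such that, with high probability, $G(n,d/n)$ satisfies Conditions 1 and 2 for some $t_0\in[0,\theta]$, which may depend on the graph.
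\end{prop}

\subsection{Outline of the paper}

Section \ref{prelim} fixes notation and bounds spin covariances by $\Sigma_t$. Section \ref{sec-determ} proves Theorem \ref{determ} in two steps.
\begin{itemize}
\item Stochastic localization shows that the logarithm of the relaxation time is at most a constant times $\int_0^\theta\lambda$.
\item Condition 1 gives $\lambda\le K\log n+K(\log\lambda)'$ on $[0,t_0]$. The right side integrates to $O(\log n)$, with no need for a sharp estimate of $\lambda$ at any point.
\end{itemize}
Section \ref{sec-random} proves Proposition \ref{random}. We take $t_0$ to be the point where $\lambda$ reaches a level slightly below $\sqrt n$. Up to that point long paths contribute at most a constant to the bubble, so Condition 1 reduces to two local properties of the graph. Beyond it the integral of $\lambda$ is $o(\log n)$, by a one-step recursion and Markov's inequality.

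Several ideas are borrowed. From \cite{PS} we take the plan of combining localization with counts of self-avoiding walks, and the use of Markov's inequality for walks of length near $\sqrt n$. Lemma \ref{cov} comes from Weitz's recursion \cite{Weitz}; in zero field it is Fisher's bound \cite{Fisher}. Lemma \ref{loc} is the argument of \cite{EKZ,CE}, in the Bayesian form of \cite{EM}, with one observation per edge. Localization was combined with graph decompositions for diluted spin glasses in \cite{LMRW,EZ}. Lemma \ref{bubble} adapts the bubble inequality of Bovier, Felder and Fr\"ohlich \cite{BFF} (see \cite[Lemma 1.5.2]{MadrasSlade}), and differential inequalities for operator norms appear in Hutchcroft's work on percolation \cite{Hutchcroft}. Lemmas \ref{few} and \ref{nbhd} are variants of familiar local estimates, such as those in \cite{MS09,PS}.

\section{Preliminaries}\label{prelim}

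We write $\|\cdot\|$ also for the Euclidean norm, and $\|\cdot\|_F$ for the Frobenius norm. The all-ones vector is $\one$, and the coordinate vectors are $e_w$. Inequalities between matrices or vectors are entrywise. Recall that $\|B\|\le\|B'\|$ whenever $|B(u,v)|\le B'(u,v)$ for all $u,v$.

\subsection{Continuous-time Markov Chains}

Consider an irreducible chain on a finite set, with jump rates $q$, that is reversible with respect to $\pi$. Its Dirichlet form and spectral gap are
\[
\mathcal{E}(f)=\frac12\sum_{x,y}\pi(x)q(x,y)(f(x)-f(y))^2,\qquad \gap=\inf_{f\text{ nonconstant}}\frac{\mathcal{E}(f)}{\Var_\pi(f)}.
\]
The mixing time $\tmix$ is the first time at which, from every initial state, the law of the chain is within $1/4$ of $\pi$ in total variation. We use the standard bound \cite[Chapter 20]{LP}
\begin{equation}\label{mix}
\tmix\le\gap^{-1}\log\big(4/\min_x\pi(x)\big).
\end{equation}

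\subsection{Ising Model and Glauber Dynamics}

Let $G=(V,E)$, $\beta\ge0$ and $h\in\R^V$. The Ising measure on $\{-1,1\}^V$ is
\[
\mu_{\beta,h}(\sigma)\propto\exp\Big(\beta\sum_{uv\in E}\sigma_u\sigma_v+\sum_{v\in V}h_v\sigma_v\Big).
\]
The Glauber dynamics resamples each spin at rate $1$ from its conditional law given the other spins. For $\mu=\mu_{\beta,h}$ its Dirichlet form is
\begin{equation}\label{dirichlet}
\mathcal{E}_\mu(f)=\sum_{v\in V}\E_\mu\Var_\mu(f\mid\sigma_{V\setminus\{v\}}).
\end{equation}
If $\mu$ is a product measure, then $\Var_\mu(f)\le\mathcal{E}_\mu(f)$ by the Efron--Stein inequality.

Let $G-u$ be the graph on the same vertex set with all edges at $u$ removed. A superscript indicates the graph in which paths are counted. Splitting off the first step of a path gives
\begin{equation}\label{first-step}
P_\ell(u,v)=\sum_{w\sim u}P^{G-u}_{\ell-1}(w,v),\qquad\ell\ge1.
\end{equation}

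\begin{lem}\label{cov}
Let $t=\tanh\beta$. For every field $h$ and all $u,v\in V$,
\[
|\Cov_{\mu_{\beta,h}}(\sigma_u,\sigma_v)|\le\Sigma_t(u,v).
\]
\end{lem}

\begin{proof}
Define $R_u=R_u(G,h)$ by $\E\sigma_u=\tanh R_u$. The covariance equals $\partial_{h_v}\tanh R_u$, so it suffices to show that $|\partial_{h_v}R_u|\le\Sigma_t(u,v)$. We induct on the number of edges. If $u$ is isolated, then $R_u=h_u$ and the bound holds.

Otherwise let $w_1,\dots,w_k$ be the neighbors of $u$. Let $Z_i$ be the partition function on $G-u$ when the field $h$ is raised by $\beta$ at $w_1,\dots,w_i$ and lowered by $\beta$ at $w_{i+1},\dots,w_k$. Then $R_u=h_u+\frac12\log(Z_k/Z_0)$. The fields defining $Z_{i-1}$ and $Z_i$ differ only at $w_i$. If $h^i$ is their average and $m_i=\tanh R_{w_i}(G-u,h^i)$, then $Z_i/Z_{i-1}=(1+tm_i)/(1-tm_i)$. Hence
\[
R_u=h_u+\sum_{i=1}^k\phi\big(R_{w_i}(G-u,h^i)\big),\qquad\phi(x)=\tanh^{-1}(t\tanh x).
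\]
Since $0\le\phi'\le t$, the induction hypothesis and \eqref{first-step} give
\[
|\partial_{h_v}R_u|\le 1_{\{u=v\}}+t\sum_{i=1}^k\Sigma^{G-u}_t(w_i,v)=\Sigma_t(u,v).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{determ}}\label{sec-determ}

We may assume that $G$ has an edge, since otherwise the Ising measure is a product. Then $n\ge2$ and $\lambda(0)\ge1$. We state the two steps, deduce the theorem, and then prove them.

\begin{lem}\label{loc}
For every $\beta\ge0$ and every field, the Glauber dynamics satisfies
\[
\gap^{-1}\le\exp\Big(2\int_0^\beta\lambda(\tanh s)\,ds\Big).
\]
\end{lem}

\begin{lem}\label{bubble}
Under Condition 1,
\[
\int_0^{t_0}\lambda(t)\,dt\le K\log n+K\log\lambda(t_0).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{determ}]
Condition 1 for paths of length zero gives $b_{t_0}(w)\le K\log n$, so
\[
\lambda(t_0)^2\le\|M_{t_0}\|_F^2=\sum_w\deg(w)\,b_{t_0}(w)\le Kn^3.
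\]
Lemma \ref{bubble} and Condition 2 now give $\int_0^\theta\lambda\le K'\log n$, with $K'$ depending only on $K$. Substituting $t=\tanh s$ in Lemma \ref{loc}, we get $\gap^{-1}\le n^{2K'/(1-\theta^2)}$.
\end{proof}

\subsection{Localization along the Edges}

\begin{proof}[Proof of Lemma \ref{loc}]
Define $T:\R^V\to\R^E$ by $(Tx)_{uv}=x_u+x_v$, and note that $\|Tx\|^2\le2\|D^{1/2}x\|^2$. Draw $\sigma$ from $\mu=\mu_{\beta,h}$. Let $W$ be an independent standard Brownian motion in $\R^E$, and observe
\[
Y_s=sT\sigma+W_s,\qquad0\le s\le\beta.
\]
By Bayes' rule, the law of $\sigma$ given the observations up to time $s$ is
\[
\nu_s(\sigma)\propto\mu(\sigma)\exp\Big(\langle Y_s,T\sigma\rangle-\frac s2\|T\sigma\|^2\Big).
\]
Since $\|T\sigma\|^2=2|E|+2\sum_{uv\in E}\sigma_u\sigma_v$, this is an Ising measure at inverse temperature $\beta-s$, with a random field. Let $\Gamma$ be its covariance matrix. By Lemma \ref{cov},
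\begin{equation}\label{edge-cov}
\|\Cov_{\nu_s}(T\sigma)\|=\|T\Gamma^{1/2}\|^2\le2\|D^{1/2}\Gamma D^{1/2}\|\le2\lambda(\tanh(\beta-s)).
\end{equation}

Fix a function $f$ and put $F(s)=\E\Var_{\nu_s}(f)=\mu(f^2)-\E[\nu_s(f)^2]$. The bounded martingale $\nu_s(f)$ is a smooth function of $(s,Y_s)$, and its gradient in $Y_s$ is the vector $\Cov_{\nu_s}(f,T\sigma)$. It\^o's formula, Cauchy--Schwarz and \eqref{edge-cov} give
\[
-F'(s)=\E\|\Cov_{\nu_s}(f,T\sigma)\|^2\le\E\big[\|\Cov_{\nu_s}(T\sigma)\|\Var_{\nu_s}(f)\big]\le2\lambda(\tanh(\beta-s))\,F(s).
\]
Therefore
\[
\Var_\mu(f)=F(0)\le F(\beta)\exp\Big(2\int_0^\beta\lambda(\tanh s)\,ds\Big).
\]
Finally, $\nu_\beta$ is a product measure, so $F(\beta)\le\E\,\mathcal{E}_{\nu_\beta}(f)\le\mathcal{E}_\mu(f)$. The last inequality holds term by term in \eqref{dirichlet}, because conditioning also on $Y$ can only decrease an expected conditional variance.
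\end{proof}

\subsection{The Bubble Inequality}

\begin{proof}[Proof of Lemma \ref{bubble}]
Let $t\le t_0$. The entry $(\Sigma_tD\Sigma_t)(u,v)$ is the sum of $\deg(z)\,t^{|\gamma|+|\gamma'|}$ over all vertices $z$, paths $\gamma$ from $u$ to $z$, and paths $\gamma'$ from $z$ to $v$. Let $w$ be the first vertex of $\gamma$ that lies on $\gamma'$. Following $\gamma$ from $u$ to $w$, and then $\gamma'$ from $w$ to $v$, gives a path $\eta$. What remains of $\gamma$ and $\gamma'$ is an ordered pair of paths between $w$ and $z$. This pair, together with $\eta$ and $w$, determines $\gamma$ and $\gamma'$. Hence
\[
(\Sigma_tD\Sigma_t)(u,v)\le\sum_{\eta:u\to v}t^{|\eta|}\sum_{w\in\eta}b_t(w)\le K\sum_{\eta:u\to v}t^{|\eta|}(\log n+|\eta|),
\]
where we used $b_t\le b_{t_0}$ and Condition 1. Multiplying by $D^{1/2}$ on both sides,
\begin{equation}\label{matrix-ineq}
M_t^2\le K\big((\log n)\,M_t+tM_t'\big).
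\end{equation}

By the Perron--Frobenius theorem, $\lambda(t)$ is the maximum of $\langle x,M_tx\rangle$ over nonnegative unit vectors $x$, and a maximizer is an eigenvector. In particular $\lambda$ is convex and nondecreasing on $[0,\infty)$, so it is Lipschitz on $[0,t_0]$. Let $t\in(0,t_0)$ be a point of differentiability, with maximizer $x$. The function $s\mapsto\lambda(s)-\langle x,M_sx\rangle$ has a minimum at $t$, so $\lambda'(t)=\langle x,M_t'x\rangle$. Testing \eqref{matrix-ineq} against $x$ and dividing by $\lambda(t)$, we obtain
\[
\lambda(t)\le K\log n+K\,\frac{\lambda'(t)}{\lambda(t)}.
\]
Now integrate, using $t_0<1$ and $\lambda(0)\ge1$.
\end{proof}

\section{Structural Results for $G(n,d/n)$}\label{sec-random}

From now on $G=G(n,d/n)$, $\theta=1/d$, and $n$ is large. All constants depend only on $d$, and $C$ may change from line to line. Set
\[
L=\big\lfloor\log_dn-\sqrt{\log n}\big\rfloor,\qquad Q_\ell=\theta^\ell P_\ell,\qquad X_\ell=\|D^{1/2}Q_\ell D^{1/2}\|.
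\]
We write $\dist(z,\eta)$ for the graph distance from $z$ to the vertex set of $\eta$, with $\theta^\infty=0$. We need two estimates on short paths and one on long paths.

\begin{lem}\label{few}
There is a constant $C_1$ such that, with high probability, for every $\ell\le L$, every vertex $z$ and every path $\eta$ with $|\eta|\le L$,
\[
\sum_{w\in\eta}P_\ell(z,w)\le e^{C_1\sqrt{\ell+1}}.
\]
\end{lem}

\begin{lem}\label{nbhd}
With high probability, every path $\eta$ with $|\eta|\le L$ satisfies
\[
\sum_z\deg(z)\,\theta^{1.2\dist(z,\eta)}\le C\log n.
\]
\end{lem}

\begin{lem}\label{long}
For every $\ell\ge1$,
\[
\E X_\ell\le C\big(e^{-\ell/\sqrt n}+\sqrt n\,\theta^{\ell/2}\big).
\]
\end{lem}

We first show how these imply Proposition \ref{random} and the main theorem.

\begin{proof}[Proof of Proposition \ref{random}]
Work on the events of Lemmas \ref{few} and \ref{nbhd}, and let $S=\sum_{\ell<L}Q_\ell$. For every vertex $z$ and every path $\eta$ with $|\eta|\le L$, Lemma \ref{few} gives
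\begin{equation}\label{short-decay}
\sum_{w\in\eta}S(z,w)\le\sum_{\ell\ge\dist(z,\eta)}\theta^\ell e^{C_1\sqrt{\ell+1}}\le C\theta^{0.9\dist(z,\eta)}.
\end{equation}
The same lemma bounds each entry of $Q_L$ by $\theta^Le^{C_1\sqrt{L+1}}=n^{-1}e^{O(\sqrt{\log n})}$. So for a suitable constant $C_2>0$,
\begin{equation}\label{column}
\max_w\|Q_Le_w\|\le\frac1N,\qquad\text{where }N=\sqrt n\,e^{-C_2\sqrt{\log n}}.
\end{equation}

\emph{Choice of $t_0$ and Condition 2.} The norm of $D^{1/2}SD^{1/2}$ is the spectral radius of $SD$, which is at most the largest row sum of $SD$. Apply \eqref{short-decay} and Lemma \ref{nbhd} to paths of length zero. Since $S(w,z)=0$ unless $\dist(z,w)<L$, we get
\[
\|D^{1/2}SD^{1/2}\|\le Cd^{0.3L}\max_w\sum_z\deg(z)\,\theta^{1.2\dist(z,w)}\le Cn^{0.3}\log n\le N/4.
\]
Let $\ell_0=\lfloor N/\log n\rfloor$. By Lemma \ref{long},
\begin{align*}
\E\sum_{\ell=L}^{\ell_0}X_\ell&\le C\ell_0+C\sqrt n\,\theta^{L/2}=o(N),\\
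\E\sum_{\ell>\ell_0}\frac{X_\ell}{\ell}&\le C+C\log\frac{\sqrt n}{\ell_0}=O(\sqrt{\log n}).
\end{align*}
By Markov's inequality, with high probability the first sum is at most $N/4$ and the second is at most $\log n$. Assume this as well. Then
\[
\lambda(t)\le\frac N2+\sum_{\ell>\ell_0}(t/\theta)^\ell X_\ell,\qquad0\le t\le\theta.
\]
In particular $\lambda(0)\le N$. Let $t_0$ be the largest $t\in[0,\theta]$ with $\lambda(t)\le N$. For $t_0<t\le\theta$, the term $N/2$ is less than $\lambda(t)/2$ and can be absorbed into the left side. Hence
\[
\int_{t_0}^\theta\lambda(t)\,dt\le2\sum_{\ell>\ell_0}X_\ell\int_0^\theta(t/\theta)^\ell\,dt\le2\log n.
\]

\emph{Condition 1.} Cutting each path of length at least $L$ from $w$ after its first $L$ steps gives
\[
\Sigma_{t_0}e_w\le Se_w+\Sigma_{t_0}Q_Le_w.
\]
The vector $Q_Le_w$ vanishes at isolated vertices, so $Q_Le_w\le D^{1/2}Q_Le_w$. By \eqref{column} and the choice of $t_0$,
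\[
\|D^{1/2}\Sigma_{t_0}Q_Le_w\|\le\|M_{t_0}Q_Le_w\|\le\lambda(t_0)/N\le1.
\]
It follows that
\[
b_{t_0}(w)=\|D^{1/2}\Sigma_{t_0}e_w\|^2\le2+2\sum_z\deg(z)\,S(z,w)^2.
\]
If $|\eta|\le L$, then \eqref{short-decay} and Lemma \ref{nbhd} give
\[
\sum_{w\in\eta}b_{t_0}(w)\le2(L+1)+C\sum_z\deg(z)\,\theta^{1.8\dist(z,\eta)}\le C\log n.
\]
An arbitrary path $\eta$ is covered by at most $1+|\eta|/L$ paths of length at most $L$. Since $L$ has order $\log n$, Condition 1 follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{random} and Theorem \ref{determ} give the bound on the gap. In zero field every configuration has probability at least $2^{-n}e^{-\beta_cn^2}$. So \eqref{mix} gives the bound on $\tmix$, after increasing $A$ by $3$.
\end{proof}

\subsection{Neighborhoods of Short Paths}

\begin{proof}[Proof of Lemma \ref{few}]
The case $\ell=0$ is trivial. Fix $1\le\ell\le L$ and let $k=\lceil C_0\sqrt\ell\,\rceil$, with $C_0$ chosen below. An \emph{ear} of a graph $H$ is a path of length between $1$ and $\ell$ whose endpoints lie in $H$, and which has no other vertex and no edge in $H$. Consider sequences $H_0\subset H_1\subset\dots\subset H_k$ of the following kind. The graph $H_0$ is a tree made of two paths of length at most $L$, the second attached to the first by an endpoint. Each $H_{i+1}$ is obtained from $H_i$ by adding an ear.

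We show that with high probability $G$ contains no such sequence. The expected number of choices of $H_0$ in $G$ is at most $(L+1)^3nd^{2L}\le n^4$. Each $H_i$ has at most $(k+2)(L+1)\le\log^2n$ vertices. So each ear multiplies the expected count by at most
\[
(\log n)^4\sum_{j=1}^\ell n^{j-1}(d/n)^j\le\frac{L(\log n)^4d^\ell}{n}=:q.
\]
If $\ell\le\frac12\log_dn$, then $q\le n^{-1/3}$. If $\frac12\log_dn<\ell\le L$, then $q\le d^{-\sqrt{\log n}/2}$. In both cases $q^k\le n^{-5}$, provided $C_0=C_0(d)$ is large enough. The expected number of sequences, summed over $\ell$, is therefore at most $L/n=o(1)$.

Assume there is no such sequence, and fix $\ell$, $z$ and $\eta$. Let $\mathcal{P}$ be the set of paths of length $\ell$ that start at $z$ and end on $\eta$. We may assume it is nonempty. Let $H_0$ be the union of $\eta$ and one member of $\mathcal{P}$, stopped at its first visit to $\eta$. A member of $\mathcal{P}$ that is not contained in $H_i$ has both endpoints in $H_i$, so it contains an ear of $H_i$. We add this ear to form $H_{i+1}$. After fewer than $k$ steps we reach a graph $H$ that contains all of $\mathcal{P}$. The tree $H_0$ contributes at most $1$ to the sum below, and each ear adds at most $2$, so
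\[
\sum_v(\deg_H(v)-2)_+\le2k-1.
\]
A member of $\mathcal{P}$ leaves each vertex at most once. It is determined by the rank of its next vertex among the $\deg_H(z)$ options at $z$, and among the $\deg_H(v)-1$ non-reversing options at each other vertex $v$ that it leaves. Thus
\[
|\mathcal{P}|\le\deg_H(z)\prod_{v\ne z}\max\{1,\deg_H(v)-1\}\le2\prod_v2^{(\deg_H(v)-2)_+}\le4^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{nbhd}]
Let $\alpha=\theta^{1.2}$, so that $d\alpha<1$. Choose $\rho\in(d\alpha,1)$, and then $\kappa>0$ such that $d(e^{\alpha x}-1)\le\rho x$ for $0\le x\le\kappa$. Fix a path $\eta$ of length at most $L$ in the complete graph, and condition on its presence in $G$.

Let $V_r$ be the set of vertices at distance $r$ from $\eta$. Put $Z_0=|V_0|\le L+1$, and let $Z_{r+1}$ count the edges outside $\eta$ that meet $V_r$ but no earlier level. Then $|V_r|\le Z_r$. Let $\mathcal{F}_r$ record the status of all pairs of vertices that meet $V_0\cup\dots\cup V_{r-1}$. Given $\mathcal{F}_r$, the variable $Z_{r+1}$ is binomial, with at most $nZ_r$ trials and success probability $d/n$. Hence
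\[
\E\big[\exp(\kappa\alpha^{r+1}Z_{r+1})\mid\mathcal{F}_r\big]\le\exp\big(dZ_r(e^{\kappa\alpha^{r+1}}-1)\big)\le\exp(\rho\kappa\alpha^rZ_r).
\]
So the process $\exp\big(\kappa\sum_{r=1}^j\alpha^rZ_r-\rho\kappa\sum_{r=0}^{j-1}\alpha^rZ_r\big)$, $j\ge0$, is a supermartingale started at $1$. Taking $j=n$ gives
\[
\E\exp\Big((1-\rho)\kappa\sum_{r\ge1}\alpha^rZ_r\Big)\le e^{\kappa(L+1)}.
\]
By Markov's inequality, with conditional probability at least $1-n^{-3}$,
\[
\sum_z\deg(z)\,\alpha^{\dist(z,\eta)}\le2L+2\sum_{r\ge0}\alpha^rZ_{r+1}\le C\log n.
\]
The expected number of paths of length at most $L$ is at most $(L+1)nd^L\le(L+1)n^2$. So the expected number that violate the bound is $o(1)$.
\end{proof}

\subsection{Counting Long Paths}

To prove Lemma \ref{long}, we expose the edges at the starting vertex of a path last. The following observation lets us do this for all starting vertices together. It is an analogue of the concave function inequality for sums of conditional expectations \cite{Burkholder}, with monotonicity in place of a filtration.

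\begin{claim}\label{sqrt}
Let $U$ be a nonnegative function of the graph that does not decrease when edges are added. Suppose that nonnegative random variables $\xi_v$ satisfy $\E[\xi_v\mid G-v]\le U(G-v)^2/n$ for every vertex $v$. Then
\[
\E\Big(\sum_v\xi_v\Big)^{1/2}\le\E\,U(G).
\]
\end{claim}

\begin{proof}
By adding a constant to $U$ and letting it tend to zero, we may assume $U>0$. Then
\[
\E\frac{\xi_v}{U(G)}\le\E\frac{\xi_v}{U(G-v)}\le\frac{\E\,U(G-v)}n\le\frac{\E\,U(G)}n.
\]
Sum over $v$ and use $2\sqrt x\le x/U(G)+U(G)$ with $x=\sum_v\xi_v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{long}]
Let $\ell\ge1$, and let $B$ be a deterministic nonnegative matrix with $n$ rows. Fix a vertex $v$, let $y_w$ be row $w$ of $Q^{G-v}_{\ell-1}B$, and let $a_w=1_{\{w\sim v\}}$. The variables $a_w$, $w\ne v$, are independent Bernoulli$(d/n)$, and are independent of $G-v$. By \eqref{first-step}, row $v$ of $Q_\ell B$ has squared norm
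\[
\xi_v=\theta^2\sum_{w,w'\ne v}a_wa_{w'}\langle y_w,y_{w'}\rangle.
\]
All the inner products are nonnegative, and $\theta d=1$, so
\[
\E[\xi_v\mid G-v]\le\frac1{n^2}\Big\|\sum_wy_w\Big\|^2+\frac\theta n\sum_w\|y_w\|^2\le\frac{U(G-v)^2}n,
\]
where
\[
U(G)=n^{-1/2}\|\one^{\mathsf T}Q_{\ell-1}B\|+\sqrt\theta\,\|Q_{\ell-1}B\|_F.
\]
Given $a_w=a_{w'}=1$, the degree of $v$ is stochastically dominated by $2+\mathrm{Bin}(n,d/n)$, whose second moment is at most $(d+3)^2$. So $\deg(v)^2\xi_v$ satisfies the same bound with $(d+3)U$ in place of $U$. The function $U$ does not decrease when edges are added, and Claim \ref{sqrt} gives
\begin{equation}\label{recursion}
\E\|Q_\ell B\|_F\le\E\,U(G),\qquad\E\|DQ_\ell B\|_F\le(d+3)\,\E\,U(G).
\end{equation}

Now define
\[
m_\ell=\frac1n\,\E\langle\one,Q_\ell\one\rangle,\qquad g_\ell=\frac1{\sqrt n}\,\E\|Q_\ell\one\|,\qquad f_\ell=\E\|Q_\ell\|_F.
\]
Counting paths in the complete graph gives
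\[
m_\ell=\prod_{i=1}^\ell\Big(1-\frac in\Big)_+\le e^{-\ell^2/(2n)}\le2e^{-\ell/\sqrt n}.
\]
The first inequality in \eqref{recursion}, with $B=\one/\sqrt n$ and with $B=I$, reads
\[
g_\ell\le m_{\ell-1}+\sqrt\theta\,g_{\ell-1},\qquad f_\ell\le g_{\ell-1}+\sqrt\theta\,f_{\ell-1}.
\]
Here $g_0=1$ and $f_0=\sqrt n$. For large $n$ we have $\sqrt\theta\,e^{1/\sqrt n}\le\theta^{1/4}<1$, so iterating and summing geometric series gives
\[
g_\ell\le Ce^{-\ell/\sqrt n},\qquad f_\ell\le Ce^{-\ell/\sqrt n}+\sqrt n\,\theta^{\ell/2}.
\]
Finally, since $Q_\ell$ is symmetric and $2\deg(u)\deg(v)\le\deg(u)^2+\deg(v)^2$,
\[
X_\ell^2\le\sum_{u,v}\deg(u)\deg(v)\,Q_\ell(u,v)^2\le\|DQ_\ell\|_F^2.
\]
The second inequality in \eqref{recursion}, with $B=I$, now gives $\E X_\ell\le(d+3)(g_{\ell-1}+f_{\ell-1})$, which proves the lemma.
\end{proof}

\end{document}
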